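\documentclass[10pt, conference, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}

\title{Optimal Repair of Hadamard Codes through Reciprocal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximum-distance separable (MDS) storage code with two parities is repair optimal if any lost node can be rebuilt by downloading half a node's worth of data from each survivor.
Papailiopoulos, Dimakis, and Cadambe proved that their $(k+2,k)$ Hadamard design code has this property, with $2^{k+1}$ symbols per node and a field of order $q\ge 2k+3$.
In this work, we give a short proof of their theorem, for the same code and the same constants.
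We relabel the rows of the storage array by tuples of field elements drawn from disjoint reciprocal pairs, after which the whole code is described by two scalar equations.
Changing one entry of a label repairs any node but the last, inverting all entries repairs the last, and the MDS property holds because the entries are distinct.
The same description shows that the code is one half of a diagonal code of Ye and Barg with an evaluation point at infinity.
\end{abstract}

\section{Introduction}
Large storage systems lose nodes routinely, and every loss causes network traffic while the missing data is rebuilt.
MDS codes give the most protection for a given storage overhead, but their naive repair downloads an entire file to restore one piece of it.
Dimakis {\it et al.}~\cite{Dimakis} showed that the repair of an $(n,k)$ MDS code from all surviving nodes must communicate at least a $\frac{1}{n-k}$ fraction of the surviving data.
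Codes that meet this bound are called minimum storage regenerating (MSR) codes.

Explicit MSR codes were first found at low rates, see e.g.~\cite{Rashmi}.
At high rates, Tamo {\it et al.}~\cite{Tamo} and Cadambe {\it et al.}~\cite{Perm} met the bound for the systematic nodes.
Papailiopoulos, Dimakis, and Cadambe~\cite{PDC} met it for all nodes of an explicit $(k+2,k)$ code.
Their proof aligns interference in subspaces spanned by columns of a Hadamard matrix.
Each parity needs its own rewriting of the code, in which it plays the role of a systematic node.

The simplest analysis of this code that we know is due to Tang, Yang, and Li~\cite{TYL}.
They observed that the Hadamard basis can be dropped and the rows repaired two at a time.
Their argument still has three cases: it changes variables for each parity, uses a formula for the inverses of the coding matrices, and checks the ranks of the useful and interference terms in each case.
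The MDS property is quoted from~\cite{PDC}.

Ye and Barg~\cite{YB} later built diagonal MSR codes that are repaired by simply adding parity-check equations.
These are often called Hadamard MSR codes as well~\cite{LCT}.
With two parities, however, they use $2^{k+2}$ symbols per node, twice as many as~\cite{PDC}.
Other constructions have better parameters, among them the permutation-matrix family in~\cite{YB} and the codes of~\cite{LWHY}, but they are different codes and have nondiagonal coding matrices.

{\bf Our Contribution}:
We give a self-contained proof of the main theorem of~\cite{PDC}, including the MDS property and the field size.
The new step is a relabeling of the rows (Lemma~\ref{lem:form}) under which the first parity behaves exactly like a systematic node and the code is visibly symmetric under inversion.
One addition of equations then repairs $k+1$ of the nodes, and the last node is obtained as two explicit sums of downloaded symbols.
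We need no change of variables in the file, no inverse coding matrices, and no interference ranks.

Several ingredients are borrowed.
The constants are those of~\cite{PDC}.
The pairs of rows that we combine are, in the original labels, those of~\cite{TYL}.
The use of parity checks, and the addition step in Section~\ref{sec:sys}, are from~\cite{YB}.
The $m$-parity codes of~\cite{PDC} are a separate construction that we do not revisit.

{\it Code Parameters:}
As in~\cite{PDC}, the file has size $M=k2^{k+1}$, any single repair communicates $\frac{k+1}{2k}M$ symbols, and any field of odd order $q\ge 2k+3$ suffices.

\section{Storage and Repair with $2$ Parity Nodes}
Let $k\ge1$, and split a file into parts ${\bf f}_1,\ldots,{\bf f}_k\in\mathbb{F}_q^N$.
Systematic node $i\in\{1,\ldots,k\}$ stores ${\bf f}_i$, and the parity nodes $k+1$ and $k+2$ store
\begin{equation}
{\bf f}_{k+1}=\sum_{i=1}^k{\bf f}_i
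\quad\text{and}\quad
{\bf f}_{k+2}=\sum_{i=1}^k{\bf A}_i{\bf f}_i,
\label{eq:enc}
\end{equation}
where the $N\times N$ coding matrices ${\bf A}_i$ will be diagonal.
We view the stored data as an array with $N$ {\it rows} and one column per node.
The code is {\it MDS} if any $k$ nodes determine the other two.
It is {\it repair optimal} if any failed node can be rebuilt exactly from $\frac N2$ symbols sent by each of the $k+1$ survivors, each computed from the sender's own contents.

\begin{rem}
The total of $(k+1)\frac N2$ symbols is the cut-set bound of~\cite{Dimakis}.
To see that it cannot be lowered, fix the contents of any $k-1$ survivors of an MDS code.
The failed node can still take $q^N$ values, so the other two survivors must together send at least $N$ symbols.
Averaging over all pairs of survivors gives the bound.
\end{rem}

\section{The Hadamard Code}
Let $q$ be odd and $N=2^{k+1}$.
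The code of~\cite{PDC} has coding matrices
\begin{equation}
{\bf A}_i=a_i{\bf X}_i+b_i{\bf X}_{k+1}+{\bf I}_N,\quad i\in\{1,\ldots,k\},
\label{eq:code}
\end{equation}
where ${\bf X}_j={\bf I}_{2^{j-1}}\otimes\text{blkdiag}\left({\bf I}_{N/2^j},-{\bf I}_{N/2^j}\right)$ and $a_i^2-b_i^2=-1$.
The solutions of this last equation are
\begin{equation}
a_i=\frac{x_i-x_i^{-1}}{2},\quad b_i=-\frac{x_i+x_i^{-1}}{2},\quad x_i\in\mathbb{F}_q\setminus\{0\},
\label{eq:ab}
\end{equation}
that is, $a_i-b_i=x_i$ and $a_i+b_i=-x_i^{-1}$.
We choose the $x_i$ so that
\begin{equation}
U_1=\{x_1,x_1^{-1}\},\;\ldots,\;U_k=\{x_k,x_k^{-1}\},\;U_{k+1}=\{1,-1\}\quad\text{are pairwise disjoint.}
\label{eq:pairs}
\end{equation}
In particular $x_i\ne\pm1$, so every $U_j$ has two elements, and every $U_j$ is closed under inversion.
When $q\ge2k+3$, an explicit choice is $x_i=g^i$ for a primitive element $g$.
Indeed, $k<\frac{q-1}{2}$, so the exponents $\pm1,\ldots,\pm k,0,\frac{q-1}{2}$ are distinct modulo $q-1$.

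\begin{theo}[\!\cite{PDC}, Theorem 1]
Let $q\ge 2k+3$ be any odd prime power.
With the constants in (\ref{eq:ab}) for $x_i=g^i$, or for any other $x_i$ satisfying (\ref{eq:pairs}), the $(k+2,k)$ code in (\ref{eq:code}) is a repair optimal MDS storage code.
\label{thm:main}
\end{theo}

The idea is to name each row by the field elements that appear in its equations, instead of by its signs.
We do this in Section~\ref{sec:rows}.
We then repair the systematic nodes in Section~\ref{sec:sys} and the parities in Section~\ref{sec:par}, and check the MDS property in Section~\ref{sec:mds}.

\section{Rows and Reciprocal Pairs}
\label{sec:rows}
Let $\mathcal{U}=U_1\times\cdots\times U_{k+1}$.
We will label the rows by the tuples $u=(u_1,\ldots,u_{k+1})\in\mathcal{U}$ and write $f_j(u)$ for the symbol of node $j$ in row $u$.
It is convenient to adjust the signs of the parity symbols, which each node can do on its own:
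\begin{equation}
c_i(u)=f_i(u)\;\text{ for }i\le k,\qquad c_{k+1}(u)=-f_{k+1}(u),\qquad c_{k+2}(u)=-u_{k+1}f_{k+2}(u).
\label{eq:signs}
\end{equation}

\begin{lem}
The rows can be labeled bijectively by $\mathcal{U}$ so that the encoding rule (\ref{eq:enc}) is equivalent to
\begin{equation}
\sum_{j=1}^{k+1}c_j(u)=0
\quad\text{and}\quad
\sum_{j=1}^{k+1}u_j\,c_j(u)=c_{k+2}(u),
\quad\text{for all }u\in\mathcal{U}.
\label{eq:form}
\end{equation}
\label{lem:form}
\end{lem}
\begin{IEEEproof}
Let $s_j=\pm1$ be the diagonal entry of ${\bf X}_j$ in a given row.
It records the $j$-th binary digit of the row number, so each pattern $(s_1,\ldots,s_{k+1})$ occurs in exactly one row.
Give this row the label
\[
u_{k+1}=s_{k+1},\qquad
u_i=\begin{cases}x_i^{-1},& s_i=s_{k+1},\\ x_i,& s_i=-s_{k+1},\end{cases}
\qquad i\in\{1,\ldots,k\}.
\]
Since $x_i\ne x_i^{-1}$, this is a bijection onto $\mathcal{U}$.
By $a_i+b_i=-x_i^{-1}$ and $a_i-b_i=x_i$, the entry of ${\bf A}_i$ in this row is $a_is_i+b_is_{k+1}+1=1-u_{k+1}u_i$ in both cases.
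So row $u$ of (\ref{eq:enc}) is equivalent to
\[
f_{k+1}(u)=\sum_{i=1}^kf_i(u)
\quad\text{and}\quad
f_{k+2}(u)=f_{k+1}(u)-u_{k+1}\sum_{i=1}^ku_if_i(u).
\]
Multiplying the second equation by $-u_{k+1}$, and using $u_{k+1}^2=1$ and (\ref{eq:signs}), gives (\ref{eq:form}).
\end{IEEEproof}

Each repair below splits the rows into $\frac N2$ pairs $\{u,v\}$ and recovers the two lost symbols of a pair from one symbol $d_j$ per surviving node $j$.
Every survivor therefore sends $\frac N2$ symbols, as required.

\section{Repairing the Systematic Nodes}
\label{sec:sys}
Let node $i$ fail.
We allow any $i\in\{1,\ldots,k+1\}$, since (\ref{eq:form}) treats these nodes alike.
Pair each row $u$ with the row $v$ that differs from it only in entry $i$, and download
\[
d_j=c_j(u)+c_j(v)
\]
from every node $j\ne i$.
Adding the equations (\ref{eq:form}) of the two rows gives
\begin{equation}
c_i(u)+c_i(v)=-\sum_{j\le k+1,\,j\ne i}d_j
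\quad\text{and}\quad
u_i\,c_i(u)+v_i\,c_i(v)=d_{k+2}-\sum_{j\le k+1,\,j\ne i}u_jd_j.
\label{eq:sys}
\end{equation}
Since $u_i\ne v_i$, these two equations determine $c_i(u)$ and $c_i(v)$.

\section{Repairing the Parity Nodes}
\label{sec:par}
\subsection{The first parity}
This is the case $i=k+1$ of Section~\ref{sec:sys}.

\subsection{The second parity}
Pair each row $u$ with $v=(u_1^{-1},\ldots,u_{k+1}^{-1})$.
This is a row because the $U_j$ are closed under inversion, and $v\ne u$ because $x_1\ne x_1^{-1}$.
In each pair let $u$ be the row with $u_1=x_1$, and download
\[
d_j=u_j\,c_j(u)+c_j(v)
\]
from every node $j\le k+1$.
Since $v_jd_j=c_j(u)+v_j\,c_j(v)$, the equations (\ref{eq:form}) give
\begin{equation}
\sum_{j=1}^{k+1}d_j=c_{k+2}(u)
\quad\text{and}\quad
\sum_{j=1}^{k+1}v_jd_j=c_{k+2}(v),
\label{eq:par}
\end{equation}
which are the two lost symbols.

\begin{example}
The $(5,3)$ code over $\mathbb{F}_{11}$ in~\cite{PDC} has $(a_i,b_i)=(9,7),(5,2),(9,4)$, so its pairs are $\{2,6\}$, $\{3,4\}$, $\{5,9\}$, and $\{1,-1\}$.
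To repair node $5$, row $u=(2,3,5,1)$ is paired with $v=(6,4,9,1)$.
The four downloaded symbols give $c_5(u)=d_1+d_2+d_3+d_4$ and $c_5(v)=6d_1+4d_2+9d_3+d_4$.
\end{example}

\section{The MDS Condition}
\label{sec:mds}
By (\ref{eq:form}), row $u$ is a scalar code with parity-check matrix
\begin{equation}
\left[\begin{array}{cccc}
1&\cdots&1&0\\
u_1&\cdots&u_{k+1}&-1
\end{array}\right].
\label{eq:check}
\end{equation}
The $u_j$ are distinct by (\ref{eq:pairs}), so any two columns are linearly independent.
Hence any two erased symbols of a row are determined by the other $k$, and the code is MDS.
This completes the proof of Theorem~\ref{thm:main}.
\hfill$\Box$

\begin{rem}
Condition (\ref{eq:pairs}) is also necessary.
Without it the labels may repeat, but the computation in Lemma~\ref{lem:form} still holds in each row.
If $U_i$ meets $U_j$ for some $i\ne j$, then (\ref{eq:check}) has two equal columns in some row, and the code is not MDS.
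So Theorem~\ref{thm:main} covers every choice of constants with $a_i^2-b_i^2=-1$ that gives an MDS code.
Since (\ref{eq:pairs}) needs $2k+2$ distinct nonzero elements, the bound $q\ge2k+3$ is sharp for this family.
\end{rem}

\section{Generalizing to Even Characteristic}
The matrices ${\bf X}_j$ all equal the identity when $q$ is even, but (\ref{eq:form}) still defines a $(k+2,k)$ code.
Sections~\ref{sec:sys}--\ref{sec:mds} use only that the $U_j$ are disjoint two-element sets closed under inversion, with $x_1\ne x_1^{-1}$.
For even $q\ge2k+4$, the sets $U_j=\{g^j,g^{-j}\}$, $j\in\{1,\ldots,k+1\}$, have these properties.
Thus (\ref{eq:form}) yields a repair optimal MDS code with $N=2^{k+1}$ over {\it every} finite field of order at least $2k+3$.

\section{Connection to the Diagonal Codes of Ye and Barg}
The two-parity case of \cite[Construction 1]{YB} assigns disjoint two-element sets $U_1,\ldots,U_{k+2}$ to {\it all} the nodes.
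Its $2^{k+2}$ rows are labeled by their product, and in row $w$ node $j$ has parity-check column $[1\;\;w_j]^T$.
Let us also allow the point $\infty$, with column $[0\;\;1]^T$, and take the sets in (\ref{eq:pairs}) together with $U_{k+2}=\{\infty,0\}$.
Write $e_j(w)$ for the symbols of this code.
Each of the two substitutions
\begin{align*}
c_j(u)&=e_j(u,\infty), & c_{k+2}(u)&=-e_{k+2}(u,\infty),\\
\text{and}\qquad c_j(u^{-1})&=u_j\,e_j(u,0), & c_{k+2}(u^{-1})&=-e_{k+2}(u,0),
\end{align*}
where $j\le k+1$ and $u^{-1}$ is the entrywise inverse, turns the checks on one half of the rows into (\ref{eq:form}).
So, up to the order of the rows and the scaling of symbols, this code consists of two independent copies of the Hadamard code.

This accounts for the parameters of Theorem~\ref{thm:main}.
The inversion $z\mapsto z^{-1}$ preserves $U_1,\ldots,U_{k+1}$ and exchanges the two points of $U_{k+2}$, so one half of the rows can stand in for the other.
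The bound $q\ge2k+3$ says that $k+2$ disjoint pairs fit among the $q+1$ points of the projective line.

\section{Conclusions}
We gave a short proof that the $(k+2,k)$ Hadamard code of~\cite{PDC} is MDS and repair optimal for all of its nodes.
Once the rows are labeled by reciprocal pairs, the code is given by the two equations (\ref{eq:form}), and both properties can be read from them directly.

\end{document}
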